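\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\p{\mathbf{p}}
\newcommand\q{\mathbf{q}}
\newcommand\x{\mathbf{x}}
\newcommand\z{\mathbf{z}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cL{\mathcal{L}}
\newcommand\cI{\mathcal{I}}
\newcommand\aff[1]{\widetilde{#1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{The degree principle for finite and affine reflection groups}
\author{Claude}
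\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedl, Riener, and Sanyal proved, for the finite reflection groups in the
infinite families and for $H_3$ and $F_4$, that a nonempty real variety defined
by the first $k$ basic invariants meets a $k$-dimensional flat of the
reflection arrangement. We remove both the restriction on the type and the
assumption that the group is finite. For affine groups the invariants are
trigonometric polynomials. We show that the statement holds for every
irreducible Euclidean reflection group and every $k$, with exactly one family
of exceptions: for $\aff D_n$ and even $k$ with $4\le k\le n/4$, the optimal
dimension is $k+1$. For the classical affine types we treat arbitrary sets of
basic invariants. As a consequence, we obtain a sharp degree principle for
class functions on simply connected compact simple Lie groups.
\end{abstract}

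\maketitle

\section{Introduction}\label{sec:intro}

A real variety with many symmetries often contains a point with a large
stabilizer, and this lowers the dimension of the set in which one has to search
for real solutions. The model case is Timofte's degree principle~\cite{tim};
see also~\cite{rie}. It says that a system of equations in the first $k$
elementary symmetric polynomials that has a real solution also has one with at
most $k$ different coordinates.

Friedl, Riener, and Sanyal~\cite{FRS} placed this in the setting of finite
reflection groups. We work more generally with \Defn{Euclidean reflection
groups}, that is, discrete groups $G$ of isometries of $V\cong\R^n$ generated
by reflections in affine hyperplanes. We always assume that $G$ is irreducible
and essential. A \Defn{flat} is a nonempty intersection of mirrors of $G$, or
$V$ itself. We write $m(\p)$ for the dimension of the smallest flat containing
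$\p$ and
\[
   \cH_k \ = \ \cH_k(G) \ := \ \{\p\in V : m(\p)\le k\}.
\]
If $G$ is finite, its invariant polynomials are freely generated by homogeneous
\Defn{basic invariants} $\pi_1,\dots,\pi_n$ of degrees $d_1\le\dots\le d_n$.
For $1\le k\le n$, a set $X\subseteq V$ is a \Defn{$\boldsymbol k$-sparse
variety} if, for some such choice of basic invariants, it is the common zero
set of elements of $\R[\pi_1,\dots,\pi_k]$.

\begin{thm}[{\cite[Thm.~2]{FRS}}]\label{thm:FRS}
For the finite groups of types $A_n$, $B_n$, $D_n$, $I_2(m)$, $H_3$, and $F_4$,
every nonempty $k$-sparse variety meets $\cH_k$.
\end{thm}

Conjecture~1 of~\cite{FRS} asserts the same for $H_4$, $E_6$, $E_7$, and $E_8$.

If $G$ is infinite, then it is the affine Weyl group of an irreducible reduced
root system $\Phi\subset V^*$, and its mirrors are the hyperplanes
$\{\alpha=l\}$ for $\alpha\in\Phi$ and $l\in\Z$. Polynomials are now replaced
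by trigonometric polynomials $\sum_\lambda c_\lambda e^{2\pi i\lambda(\x)}$
with frequencies $\lambda$ in the weight lattice. The \Defn{degree} is the
largest length of a frequency that occurs. The complex invariants are freely
generated by the fundamental characters~\cite[Ch.~VI, \S3.4]{bou}. As
\Defn{basic invariants} $\pi_1,\dots,\pi_n$ we take the real fundamental
characters together with $\RE(\zeta\chi)$ and $\IM(\zeta\chi)$ for each pair
$\chi\ne\overline\chi$ of fundamental characters, where $\zeta\in\CC^*$ may be
chosen freely for each pair. We list them in any order with
$d_1\le\dots\le d_n$, and we define $k$-sparse varieties as before. Our main
result determines the optimal dimension for all $G$ and $k$.

\begin{thm}\label{thm:main}
Let $G$ be an irreducible Euclidean reflection group, finite or affine. Every
nonempty $k$-sparse variety meets $\cH_k(G)$, unless
\begin{equation}\label{eqn:exc}
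   G \text{ is of type } \aff D_n, \qquad k \text{ is even}, \qquad
   4\le k\le n/4 .
\end{equation}
In the cases~\eqref{eqn:exc}, every nonempty $k$-sparse variety meets
$\cH_{k+1}(G)$, and some of them miss $\cH_k(G)$.
\end{thm}

In particular, Theorem~\ref{thm:main} contains the conjecture of~\cite{FRS}.
For the classical affine types there is no need to take the \emph{first} $k$
invariants. For $J\subseteq[n]:=\{1,\dots,n\}$ put $\Pi_J:=(\pi_i)_{i\in J}$.

\begin{thm}\label{thm:any}
Let $G$ be of type $\aff A_n$, $\aff B_n$, $\aff C_n$, or $\aff D_n$ and let
$J\subseteq[n]$. Then $\Pi_J(V)=\Pi_J(\cH_{|J|})$, except possibly if $G$ is of
type $\aff D_n$ and $J$ contains neither of the two half-spin invariants. In
that case $\Pi_J(V)=\Pi_J(\cH_{|J|+1})$.
\end{thm}

The classical affine types are the subject of Section~\ref{sec:infinite}. The
proof of Theorem~\ref{thm:any} adapts the factorization argument that
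Riener~\cite{rie} and Riener and Schabert~\cite{RS} use for real-rooted
polynomials. In Section~\ref{sec:morse} we reduce the degree principle to a
transversality condition in the orbit space. The Morse-theoretic induction
there is modelled on the work of Arnold~\cite{arn86} and Givental~\cite{giv} on
Vandermonde varieties. Its extension to other groups in~\cite{giv,bar} uses a
statement on Jacobians that fails for $D_5$ by~\cite[Ex.~1]{FRS}. Our condition
allows the rank to drop on flats of one more dimension. We verify it in
Section~\ref{sec:curves} for the six finite and affine groups of type $E$, by
turning it into an interpolation problem on a curve of genus one. The remaining
types follow in Section~\ref{sec:rest}, and Section~\ref{sec:lie} restates the
result for compact Lie groups.

For finite groups, Acevedo and Velasco~\cite{AV} showed that $\cH_{n-1}$ is a
test set for the nonnegativity of invariant forms of low degree. For affine
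groups, orbit spaces and the optimization of invariant trigonometric
polynomials are studied in~\cite{HMR,HMMR}. Extreme values of individual
characters were determined by Serre and by Garibaldi, Guralnick, and Rains;
see~\cite{GGR}. Theorem~\ref{thm:main} gives test sets of low dimension for
such problems.

\begin{cor}\label{cor:values}
Suppose that~\eqref{eqn:exc} does not hold. Let $Y\subseteq V$ be defined by
equations and inequalities in $\R[\pi_1,\dots,\pi_k]$ and let
$f\in\R[\pi_1,\dots,\pi_k]$. Then $f(Y)=f(Y\cap\cH_k)$. In particular, an
invariant of degree less than $d_{k+1}$ takes all its values on $\cH_k$.
\end{cor}
\begin{proof}
For $\q\in Y$, the \Defn{principal} $k$-sparse variety
\[
   X_k(\q) \ := \ \{\p\in V : \Pi_{[k]}(\p)=\Pi_{[k]}(\q)\}
\]
lies in $Y$ and meets $\cH_k$, and $f$ is constant on it. An invariant of
degree less than $d_{k+1}$ lies in $\R[\pi_1,\dots,\pi_k]$. For affine $G$ this
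follows by induction on the degree. Indeed, let $\chi_i$ be the character with
fundamental weight $\omega_i$. The orbit sum of a dominant weight
$\lambda=\sum l_i\omega_i$ equals $\prod\chi_i^{l_i}$ up to terms of smaller
degree, and $l_i>0$ implies $\|\omega_i\|\le\|\lambda\|$.
\end{proof}

As observed in~\cite{FRS}, every $k$-sparse variety is a union of principal
ones, so only these have to be considered. Moreover, $\cH_k$ can never be
replaced by $\cH_{k-1}$, because $\Pi_{[k]}(V)$ has interior points in $\R^k$
whereas $\Pi_{[k]}(\cH_{k-1})$ is a null set.

We use the following standard facts throughout. A closed chamber $\sigma$ is a
fundamental domain. It is a simplicial cone if $G$ is finite and a simplex
otherwise. In the first case $\pi_1$ is a multiple of $\|\x\|^2$, so
$\Pi_{[k]}|_\sigma$ is always proper. The stabilizer $G_\p$ is a finite
reflection group, and every $G_\p$-invariant analytic germ at $\p$ is an
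analytic function of $\Pi:=\Pi_{[n]}$. Hence the gradients $\nabla\pi_i(\p)$
span the direction space of the smallest flat through $\p$, and
\begin{equation}\label{eqn:rank}
   \rk d\Pi_\p \ = \ m(\p).
\end{equation}
Theorem~\ref{thm:main} is trivial for $k=n$. It holds for $k=n-1$
by~\eqref{eqn:rank}, since $d\Pi$ is singular at a maximum of $\pi_n$ on
$X_{n-1}(\q)$.

\section{The infinite families
\texorpdfstring{$\aff A_{n-1}$, $\aff B_n$, $\aff C_n$, and $\aff D_n$}{of affine type}}
\label{sec:infinite}

We encode a point of $V$ by a univariate polynomial. The norm of a polynomial
is the Euclidean norm of its coefficient vector. In any set of polynomials, an
element of maximal norm is not the midpoint of a segment contained in the set.

\begin{proof}[Proof of Theorem~\ref{thm:any} for $\aff A_{n-1}$]
For $\x\in\R^n$ with $\sum x_j=0$ let $P_\x(t)=\prod_j(t-e^{2\pi ix_j})$. The
basic invariants are real affine functions of $P_\x$, and $P_\x$ has $m(\x)+1$
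distinct roots. In a given fiber of $\Pi_J$, choose $\x$ such that $P=P_\x$ has
maximal norm, and put $m=m(\x)$. Write $P=P_0R$, where $R$ is monic and has the
distinct roots of $P$ as simple roots. The monic polynomials $R_1$ of degree
$m+1$ with
\[
   R_1(0)=R(0) \qquad\text{and}\qquad
   t^{m+1}\overline{R_1(1/\bar t\,)}=\overline{R(0)}\,R_1(t)
\]
form a real affine space of dimension $m$ that contains $R$. Their roots are
symmetric with respect to the unit circle, so they stay on the circle if $R_1$
is close to $R$. Then $P_0R_1=P_{\x'}$ for some $\x'\in V$. If $m>|J|$, we
obtain a segment with midpoint $P$ on which $\Pi_J$ is constant. This is a
contradiction.
\end{proof}

For the other three families $V=\R^n$. The roots are $\pm x_i\pm x_j$, together
with $\pm x_i$ in type $B$ and $\pm2x_i$ in type $C$. Put
\[
  z_i=\cos2\pi x_i,\quad P_\x(t)=\prod_i(t-z_i),\quad
  w_1=\prod_i2\sin\pi x_i,\quad w_{-1}=\prod_i2\cos\pi x_i .
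\]
Then $w_e^2=(2e)^nP_\x(e)$ for $e=\pm1$. The substitutions $x_1\mapsto-x_1$ and
$x_1\mapsto1-x_1$ preserve $P_\x$ and change the signs of $w_1$ and $w_{-1}$
separately. Let
\[
   S=\varnothing \text{ for } \aff C_n,\qquad S=\{-1\}\text{ for }\aff B_n,
   \qquad S=\{-1,1\}\text{ for }\aff D_n .
\]
Call a root of $P_\x$ \Defn{free} if it lies in $(-1,1)$, or if it is simple
and lies in $S$. The list of mirrors shows that $m(\x)$ is the number of
distinct free roots.

The characters $\Lambda^j$ of the exterior powers of the standard
representation have the generating function $\prod_i(1+2z_it+t^2)$, with an
extra factor $1+t$ in type $B$. So they are affine functions of $P_\x$, and
fixing $\Lambda^1,\dots,\Lambda^k$ amounts to fixing the power sums
$s_j(\z)=\sum_iz_i^j$ for $j\le k$. There are $n-|S|$ basic invariants of the
form $\Lambda^j$, or $\Lambda^j-\Lambda^{j-2}$ in type $C$. The remaining ones
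come from the spin character $w_{-1}$ in type $B$ and from the half-spin
characters $\frac12(w_{-1}\pm i^nw_1)$ in type $D$. They are independent real
linear forms in $(w_e)_{e\in S}$.

\begin{lem}\label{lem:slice}
Let $\ell_1,\dots,\ell_j$ be real affine functions of $P_\x$ and let
$\psi=(\ell_1,\dots,\ell_j,(w_e)_{e\in S})\colon V\to\R^{j+|S|}$. Every
$c\in\psi(V)$ has a preimage $\x$ with $m(\x)\le j+|S|$. If $c$ is a boundary
point of $\psi(V)$, then it has a preimage with $m(\x)<j+|S|$.
\end{lem}
\begin{proof}
Choose $\x\in\psi^{-1}(c)$ such that $P=P_\x$ has maximal norm. Write $P=P_0R$,
where $R$ is monic of degree $m=m(\x)$ and vanishes at the free roots. Let
$R_1$ be real, monic of degree $m$, and close to $R$. Its roots are real, and a
root can leave $[-1,1]$ only through a simple root $e\in S$ of $P$. Thus, if
$e^n(P_0R_1)(e)\ge0$ for all $e\in S$, then $P_0R_1=P_{\x'}$ for some $\x'$,
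and the signs of the $w_e(\x')$ can be prescribed.

Consider the affine map that sends $R_1$ to the values $\ell_i(P_0R_1)$ for
$i\le j$ and $(2e)^n(P_0R_1)(e)$ for $e\in S$. It is injective, since otherwise
$P$ would be the midpoint of a segment of polynomials coming from
$\psi^{-1}(c)$. Hence $m\le j+|S|$. If equality holds, then the map is
bijective, and the previous paragraph shows that $\psi(V)$ contains a
neighborhood of $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any} for $\aff B_n$, $\aff C_n$, and $\aff D_n$]
Let $\ell_1,\dots,\ell_j$ be the invariants in $J$ that are not of spin or
half-spin type. If $|J|=j+|S|$, then $\Pi_J$ and $\psi$ have the same fibers
and Lemma~\ref{lem:slice} gives the claim. Otherwise a nonempty fiber of
$\Pi_J$ is the preimage under $\psi$ of an affine subspace of positive
dimension. This subspace contains a boundary point of the compact set
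$\psi(V)$, so the fiber meets $\cH_{j+|S|-1}$. We have $j+|S|-1\le|J|$ unless
$|S|=2$ and $|J|=j$, and then $j+|S|-1=|J|+1$.
\end{proof}

This proves Theorem~\ref{thm:main} for the first three families. For $\aff D_n$
it remains to decide when the extra dimension is needed.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\aff D_n$]
The degree of $\Lambda^j$ is $\sqrt j$ and that of the half-spin invariants is
$\sqrt{n/4}$. So the first $k$ basic invariants can avoid the half-spin
invariants if and only if $k\le n/4$. By Theorem~\ref{thm:any}, we may assume
that they do. In the coordinates $\z$, a principal variety is then a nonempty
set
\[
   Y \ = \ \{\z\in[-1,1]^n : s_j(\z)=c_j \text{ for } j=1,\dots,k\}.
\]

\textbf{Case $k$ odd:} The points of $Y$ with the least number of distinct
coordinates form a compact set. Choose one of them for which
$\max z_i-\min z_i$ is minimal. Suppose that it has more than $k$ distinct
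coordinates. Select values $t_0<\dots<t_k$ among them, including the smallest
and the largest, and let $m_i$ be their multiplicities. Keeping
$\sum_im_it_i^j$ fixed for $j\le k$ defines a smooth curve with tangent vector
\[
   \dot t_i \ = \ -\Bigl(m_i\prod_{l\ne i}(t_i-t_l)\Bigr)^{-1}.
\]
As $k$ is odd, $\dot t_0>0>\dot t_k$. Moving along the curve, we stay in $Y$
and decrease $\max z_i-\min z_i$, a contradiction. Hence the point has at most
$k$ free roots.

\textbf{Case $k=2$:} On the polytope $[-1,1]^n\cap\{s_1=c_1\}$, the convex
function $s_2$ is minimal at the point $\z'$ with equal coordinates and maximal
at a vertex $\z'''$. Up to order, $\z'''$ consists of $r$ entries $1$, one
further entry, and $n-r-1$ entries $-1$. As $n\ge4$, the symmetry
$\z\mapsto-\z$ allows us to assume $r\ge2$. Let $\z''$ arise from $\z'''$ by
replacing the last $n-r$ entries by their mean. All points on the segments
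$[\z',\z'']$ and $[\z'',\z''']$ have at most two distinct free roots, and one
of them satisfies $s_2=c_2$.

\textbf{Case $k\ge4$ even:} Let $Y$ pass through a point $\z^*$ with
\begin{equation}\label{eqn:zstar}
   -1=z^*_1<z^*_2<z^*_3=\dots=z^*_{n-k+2}<z^*_{n-k+3}<\dots<z^*_n=1 .
\end{equation}
This point has $k+1$ distinct free roots. It suffices to show that $Y$ consists
of the permutations of $\z^*$. Suppose that $\z\in Y$ is weakly increasing and
$\z\ne\z^*$. The nonzero step function
\[
   N(t) \ = \ \#\{i:z_i^*\le t\}-\#\{i:z_i\le t\}
\]
satisfies $j\int t^{j-1}N(t)\,dt=s_j(\z)-s_j(\z^*)=0$ for $1\le j\le k$. Hence
it takes alternating signs at some $k+1$ points. If $N(t)>0$, then
$z_i^*\le t<z_i$ for some $i$, and if $N(t)<0$, then $z_i\le t<z_i^*$ for some
$i$. The indices that belong to consecutive points increase strictly. So the
sequence $\delta_i=z_i-z_i^*$ has a subsequence of length $k+1$ with strictly
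alternating signs.

Now $\delta_1\ge0$ and $\delta_3\le\dots\le\delta_{n-k+2}$. Thus at most three
terms of the subsequence have an index $\le n-k+2$, and if there are three,
their signs are $+,-,+$. The subsequence must therefore begin with three such
terms and use all of the last $k-2$ indices. Since $k-2$ is even and positive,
this gives $\delta_n>0$, which contradicts $z_n\le1$.
\end{proof}

\section{Orbit spaces and level sets in a chamber}\label{sec:morse}

By~\eqref{eqn:rank}, $\im d\Pi_\p\subseteq\R^n$ is the tangent space at
$\Pi(\p)$ to the stratum of the orbit space $\Pi(V)$. A \Defn{limit space} at
$\p$ is a limit, in a Grassmannian, of spaces $\im d\Pi_{\p_\nu}$ with
$\p_\nu\to\p$. Constant sequences are allowed. We consider the following
condition at a point $\p\in V$.
\begin{itemize}
\item[$(T_j)$] Every limit space at $\p$ of dimension greater than $j$ is
mapped onto $\R^j$ by the projection to the first $j$ coordinates.
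\end{itemize}
In particular, $(T_j)$ implies that $\nabla\pi_1(\p),\dots,\nabla\pi_j(\p)$ are
independent if $\p\notin\cH_j$.

\begin{thm}\label{thm:criterion}
Suppose that $(T_j)$ holds on $V\setminus\cH_0$ for $2\le j\le k$. If $G$ is
affine, suppose also that $(T_1)$ holds on $V$. Then
$\Pi_{[k]}(\tau)=\Pi_{[k]}(\tau\cap\cH_k)$ for every closed face $\tau$ of
$\sigma$.
\end{thm}

We keep these hypotheses for the rest of the section. Call $c\in\R^k$
\Defn{generic} if $(c_1,\dots,c_j)$ is a regular value of $\Pi_{[j]}$ for all
$j\le k$. By Sard's theorem, almost every $c$ is generic. Fix such a $c$ and
put $N_j=\Pi_{[j]}^{-1}(c_1,\dots,c_j)$ and $N_0=V$. Gradients of invariants
are tangent to flats, so the manifold $N_j$ is transversal to all flats. For
$j\ge1$ it does not meet $\cH_0$. Let $j_0=1$ if $G$ is finite and $j_0=0$
otherwise. Then $N_j\cap\sigma$ is compact for $j\ge j_0$.

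\begin{lem}\label{lem:perturb}
Let $j_0\le j<k$. For almost all sufficiently small $\varepsilon\in\R^n$, the
restriction of $g=\pi_{j+1}+\sum_i\varepsilon_i\pi_i$ to $N=N_j$ is a Morse
function whose critical points lie in $\cH_{j+1}$.
\end{lem}
\begin{proof}
Suppose that for a sequence $\varepsilon^{(\nu)}\to0$ there are critical points
$\p_\nu\in(N\cap\sigma)\setminus\cH_{j+1}$. The map
$y\mapsto(y_1,\dots,y_j,y_{j+1}+\sum_i\varepsilon^{(\nu)}_iy_i)$ has rank at
most $j$ on $\im d\Pi_{\p_\nu}$. A convergent subsequence yields a limit space
at a point of $N$ that violates $(T_{j+1})$. This proves the claim on the
location of the critical points.

Let $\rho$ be a relatively open face of $\sigma$ and $\p\in N\cap\rho$. Then
\begin{equation}\label{eqn:split}
   T_\p N \ = \ T\oplus V_1\oplus\dots\oplus V_l,\qquad T=T_\p(N\cap\rho),
\end{equation}
where the $V_a$ are the reflection representations of the irreducible factors
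of $G_\p$. The Riemannian Hessian on $N$ of a $G_\p$-invariant germ $f$ is
block diagonal with respect to~\eqref{eqn:split}, and on $V_a$ it is a scalar
$\mu_a(f)$. Since $\Pi$ immerses $N\cap\rho$, for almost all $\varepsilon$ the
block of $g$ on $T$ is nondegenerate at every critical point in $\rho$.

The linear map $f\mapsto(df|_T,\mu_a(f))$ from $G_\p$-invariant analytic germs
to $T^*\times\R$ is surjective. To see this, use linear functions along $\rho$
and the squared length of the $V_a$-component of $\x-\p$. The map vanishes on
constants and on products of two invariant germs that vanish at $\p$. So it is
already surjective on the span of $\pi_1,\dots,\pi_n$. Therefore the
$\varepsilon$ for which $\p$ is critical and $\mu_a(g)=0$ form an affine
subspace of codimension $\dim T+1$. It depends smoothly on $\p\in N\cap\rho$,
so the union of these subspaces is a null set. There are only finitely many
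$\rho$ and $a$.
\end{proof}

We take homology with coefficients in $\Z/2$.

\begin{lem}\label{lem:acyclic}
We have $H_i(\tau\cap N_j)=0$ for all $i\ge1$, all $j_0\le j\le k$, and all
closed faces $\tau$ of $\sigma$.
\end{lem}
\begin{proof}
For $j=j_0$, the set is a simplex, a spherical simplex, or empty. Assume the
claim for some $j<k$. Put $N=N_j$, $Y=\tau\cap N$, $f=\pi_{j+1}$, and
$b=c_{j+1}$, and let $g$ be as in Lemma~\ref{lem:perturb}. The gradient flows
of $f$ and $g$ on $N$ consist of equivariant diffeomorphisms isotopic to the
identity. Hence they preserve $Y$.

Let $\p\in Y$ be a critical point of $g|_N$. Since $\p\in\cH_{j+1}$, the space
$T$ in~\eqref{eqn:split} has dimension at most $1$. By the equivariant Morse
lemma~\cite{arn76}, there is a $G_\p$-equivariant chart, tangent to the
identity, in which $g-g(\p)$ is a quadratic form. In this chart $Y$ is
$T\times C_1\times\dots\times C_l$, where $C_a$ is a closed face of a chamber
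in $V_a$ and thus a pointed convex cone. Contracting the positive directions of
the quadratic form preserves this product. So the usual deformations of Morse
theory restrict to $Y$, and the contribution of $\p$ to the relative homology
of consecutive sublevel sets of $g|_Y$ is $H_*(C,C\setminus\{0\})$, where
\[
   C \ = \ T^-\times\prod_{\mu_a(g)<0}C_a
\]
and $T^-\subseteq T$ is the negative subspace. If $C\ne T^-$, then $C$ is a
convex cone that is not a linear space, so $C\setminus\{0\}$ is contractible
and the contribution vanishes. If $C=T^-$, it is concentrated in degree
$\dim T^-\le1$.

It follows that $H_i(Y,Y\cap\{g\le a\})=0$ for $i\ge2$ and every regular value
$a$. By the induction hypothesis, $H_i(Y\cap\{g\le a\})=0$ for $i\ge1$. Choose
$\eta>0$ such that $[b,b+\eta]$ consists of regular values of $f|_N$. If
$\varepsilon$ is small, there is a regular value $a$ of $g|_N$ with
\[
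   Y\cap\{f\le b\} \ \subseteq \ Y\cap\{g\le a\} \ \subseteq \
   Y\cap\{f\le b+\eta\}.
\]
The composite inclusion is a homotopy equivalence, so $H_i(Y\cap\{f\le b\})=0$
for $i\ge1$. The same argument for $-f$ and $-g$ applies to $Y\cap\{f\ge b\}$.
The Mayer--Vietoris sequence
\[
  H_{i+1}(Y)\longrightarrow H_i(\tau\cap N_{j+1})\longrightarrow
  H_i(Y\cap\{f\le b\})\oplus H_i(Y\cap\{f\ge b\})
\]
completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We may assume $\dim\tau>k$. Let $c\in\Pi_{[k]}(\tau)$ be generic and let
$\tau'$ be a minimal closed face of $\tau$ that meets $N_k$. Then
$\tau'\cap N_k$ is a nonempty compact manifold without boundary of dimension
$\dim\tau'-k$. Its top homology is nonzero, so $\dim\tau'=k$ by
Lemma~\ref{lem:acyclic}. Thus $c\in\Pi_{[k]}(\tau\cap\cH_k)$.

The map $\Pi_{[k]}$ is a submersion on the relative interior of $\tau$, so the
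generic values are dense in $\Pi_{[k]}(\tau)$. The set
$\Pi_{[k]}(\tau\cap\cH_k)$ is closed by properness, and the claim follows.
\end{proof}

\section{Plane curves and the groups of type \texorpdfstring{$E$}{E}}
\label{sec:curves}

In this section $G$ is one of the six groups in Table~\ref{tab:families}. Let
$M\subset\CC[x,y]$ be the span of the monomials $\phi_1,\dots,\phi_n$ listed
there, and let $B=F_0+M\cong\CC^n$ be the space of polynomials
\[
   F \ = \ F_0+\sum_{i=1}^na_i\phi_i \ = \ y^3+\kappa x^2y^2+b(x)\,y+c(x).
\]
Here $\kappa\in\{0,\frac14,1\}$ is fixed by the type. Let $\Delta\subset B$ be
the set of those $F$ for which the affine curve $\{F=0\}$ is singular.

\begin{table}[ht]
\[
\renewcommand\arraystretch{1.25}
\begin{array}{c|l|l}
G & F_0 & \phi_1,\dots,\phi_n\\ \hline
E_6 & y^3+x^4 & x^2y,\ xy,\ x^2,\ y,\ x,\ 1\\
E_7 & y^3+x^3y & x^4,\ x^3,\ xy,\ x^2,\ y,\ x,\ 1\\
E_8 & y^3+x^5 & x^3y,\ x^2y,\ x^3,\ xy,\ x^2,\ y,\ x,\ 1\\ \hline
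\aff E_6 & y^3+\frac14x^2y^2+x^3 & x^2y,\ x^2,\ xy,\ y,\ x,\ 1\\
\aff E_7 & y^3+\frac14x^2y^2-x^4 & x^3,\ x^2y,\ xy,\ x^2,\ y,\ x,\ 1\\
\aff E_8 & y^3+x^2y^2+x^5 & x^4,\ x^2y,\ x^3,\ xy,\ x^2,\ y,\ x,\ 1
\end{array}
\]
\caption{The six families of plane curves.}\label{tab:families}
\end{table}

For finite $G$, the surfaces $z^2=F$ form the semiuniversal deformation of a
simple singularity. For affine $G$ we compactify them. In type $\aff E_6$ we
shift $z$ by $xy/2$ and take the cubic surface
\begin{equation}\label{eqn:cubic}
   z^2+xyz \ = \ y^3+b(x)\,y+c(x)
\end{equation}
in $\mathbb P^3$. In types $\aff E_7$ and $\aff E_8$ we take the weighted
projective closure, where $(x,y,z)$ has weights $(1,1,2)$ and $(1,2,3)$,
respectively. In each case the curve at infinity is a nodal rational curve,
with smooth locus $\CC^*$, and the surface is smooth along it. For
$F\notin\Delta$ we get a del Pezzo surface of degree $9-n$.

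We rely on the following known description of the complex orbit spaces. For
finite $G$ it is part of Brieskorn's theorem; see~\cite[Sec.~8]{slo}. For
$\aff E_6$ it is due to Shioda~\cite{shi}, and for $\aff E_7$ and $\aff E_8$ to
Kumar and Shioda~\cite{KS}. Part (a) is read off from their explicit formulas
for the fundamental characters, and~\cite{KS} also reviews the case $\aff E_6$.
Our $x,y$ are their $t,x$. See~\cite{EOR,AT} for closely related families.

\begin{thm}[\cite{slo,shi,KS}]\label{thm:model}
The coefficients $a_1,\dots,a_n$ can be identified with free generators of the
complex invariant ring of $G$ such that the following hold.
\begin{enumerate}
\item[\rm(a)] $\CC[a_1,\dots,a_j]=\CC[\pi_1,\dots,\pi_j]$ for all $j$, except
for $j=1,4$ in type $\aff E_6$. In that type, the two characters of dimension
$27$ are $\chi=6a_1$ and $\overline\chi=a_1^2-a_2$.
\item[\rm(b)] If $G$ is finite, then $\Delta$ is the branch locus of the
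quotient map $V\otimes\CC\to B$.
\item[\rm(c)] If $G$ is affine and $F$ is generic, then the $27$, $56$, or
$240$ exceptional curves meet the curve at infinity in the points
$e^{2\pi i\lambda}\in\CC^*$, where $\lambda$ runs through the nonzero weights
of a fundamental representation of smallest dimension.

For $\aff E_6$ these curves are the lines $y=gx+g_0$, $z=hx+h_0$
on~\eqref{eqn:cubic}, and the point at infinity is $-1/g$. For $\aff E_8$ they
are the polynomial solutions $y=gx^2+\cdots$, $z=hx^3+\cdots$ of $z^2=F$, and
the point at infinity is $(h+g)/(h-g)$.
\end{enumerate}
\end{thm}

We write $F_\p\in B$ for the polynomial that belongs to $\p\in V$. The
coordinates $a_i$ and $\pi_i$ on $B$ differ by a polynomial automorphism. So we
may regard complexified limit spaces as subspaces of $M$, the tangent space of
$B$.

\begin{lem}\label{lem:ideal}
Let $K\subseteq M$ be a complexified limit space at $\p$ and let $F=F_\p$.
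There is an ideal $I\subseteq\CC[x,y]$ that contains $I_F:=(F,F_x,F_y)$ and
satisfies
\[
   I+M=\CC[x,y] \qquad\text{and}\qquad I\cap M=K .
\]
In particular, $I$ has codimension $n-\dim K$. The ideal $I_F$ has codimension
$n-m(\p)$.
\end{lem}
\begin{proof}
Let $A=\CC[a_1,\dots,a_n]$ and $Q=A[x,y]/(F,F_x,F_y)$, where $F$ has
indeterminate coefficients. We first show that $A\otimes M\to Q$ is surjective.
For finite $G$, the $\phi_i$ are a basis of the Jacobian ring of the weighted
homogeneous polynomial $F_0$ and have smaller weight than $F_0$. So the claim
follows by induction on the weight. For affine $G$, let $d=\deg c\in\{3,4,5\}$,
so that $M=\langle1,\dots,x^{d-1},y,xy,x^2y\rangle$. The identities
\begin{align*}
   6F-xF_x-2yF_y &= (4b-xb')\,y+6c-xc',\\
   3F_x-2\kappa xF_y &= (3b'-4\kappa^2x^3)\,y+3c'-2\kappa xb
\end{align*}
show that the image contains $x^d$ and $x^3y$. Hence it is an $A[x]$-submodule.
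It contains $1$ and $y$, and $F_y=3y^2+2\kappa x^2y+b$, so it is all of $Q$.

The equations $F=F_x=F_y=0$ can be solved for the coefficients of $1,x,y$. Thus
$Q$ is the coordinate ring of a variety $\Sigma\cong\CC^{n-1}$ that is finite
over $B$. Its image $\Delta$ is an irreducible hypersurface. For affine $G$,
the exceptional curves form an unramified cover of $B\setminus\Delta$. No
reflection fixes all the weights in Theorem~\ref{thm:model}(c), so the quotient
map from the complex torus to $B$ is unramified over $B\setminus\Delta$. Its
branch locus is a hypersurface and hence equals $\Delta$, as in the finite
case.

Differentiating $F(x,y)=0$ along $\Sigma$ shows that, for general
$(x,y,F)\in\Sigma$, the tangent space to $\Delta$ at $F$ is
$\{\phi\in M:\phi(x,y)=0\}$. So the kernel of $A\otimes M\to Q$ consists of the
vector fields on $B$ that are tangent to $\Delta$. For a finite reflection
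group, the vector fields tangent to the branch locus are exactly those induced
by invariant vector fields~\cite{arn76,sai}. Applying this to $G_\p$, we see
that their values at $F_\p$ form the complexification $K_\p$ of
$\im d\Pi_\p$. Specializing to $F=F_\p$ gives an exact sequence
\[
   0\longrightarrow K_\p\longrightarrow M\longrightarrow\CC[x,y]/I_F
   \longrightarrow0 .
\]

Now let $K=\lim K_{\p_\nu}$ and $F_\nu=F_{\p_\nu}$. By the first step there are
linear projections $\theta_F\colon\CC[x,y]\to M$, depending polynomially on
$F$, with $\phi-\theta_F(\phi)\in I_F$ for all $\phi$. Put
$I=\theta_F^{-1}(K)$ for $F=F_\p$. Then $I\cap M=K$ and $I+M=\CC[x,y]$. A
polynomial $\phi$ lies in $I$ if and only if it is a limit of polynomials
$\psi_\nu\in I_{F_\nu}$ of bounded degree. Indeed, given $\psi_\nu$, we have
$\theta_{F_\nu}(\psi_\nu)\in K_{\p_\nu}$. Given $\phi\in I$, take
$\psi_\nu=\phi-\theta_{F_\nu}(\phi)+v_\nu$ with $v_\nu\in K_{\p_\nu}$ tending
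to $\theta_F(\phi)$. This description shows that $I$ is an ideal containing
$I_F$.
\end{proof}

For affine $G$, we use that $\p$ is a real point through the next lemma.

\begin{lem}\label{lem:circle}
Let $\p\in V$ and $F=F_\p$.
\begin{enumerate}
\item[\rm(i)] In type $\aff E_6$, every line $y=gx+g_0$, $z=hx+h_0$
on~\eqref{eqn:cubic} with $g\ne0$ has $|g|=1$.
\item[\rm(ii)] In type $\aff E_8$, let $y(x)$ be a quadratic polynomial with
leading coefficient $g\neq0$. If $F(x,y(x))$ is a square in $\CC[x]$, then $g$
is real and $g\le-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the variety of all pairs consisting of some $F\in B$ and a curve on
its surface of the shape described in Theorem~\ref{thm:model}(c), with $g\ne0$.
It is irreducible. In (i), we can choose $g,g_0,h_0$ and $b(x)$ freely, and
they determine $h$ and $c(x)$. In (ii), comparing the coefficients of $x^6$
shows that $(g,h)$ is a smooth point of the cubic $h^2=g^3+g^2$. The
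coefficients of $x^5$ impose one nontrivial linear equation on the other
coefficients of the curve. Then $b(x)$ is free and $c(x)$ is determined.

The polynomial $\prod_\lambda(t-e^{2\pi i\lambda})$ has coefficients in
$\CC[a_1,\dots,a_n]$. For generic $F$ it vanishes at the point at infinity of
the curve. By irreducibility it does so for all pairs. For $\p\in V$ its roots
have modulus $1$, which gives (i). In (ii) we get $|h+g|=|h-g|$. So $h/g$ is
purely imaginary and $g+1=(h/g)^2\le0$.
\end{proof}

\begin{prop}\label{prop:T}
Let $G$ be one of the six groups, with $\pi_1=\RE\chi$ in type $\aff E_6$. Then
$(T_j)$ holds on $V\setminus\cH_0$ for all $j\ge2$. If $G$ is affine, then
$(T_1)$ holds on $V$.
\end{prop}
\begin{proof}
Let $K$ be a complexified limit space at $\p$ of dimension greater than $j$,
and let $F$ and $I$ be as in Lemma~\ref{lem:ideal}. Put $r=n-j$. The ideal $I$
defines a subscheme $Z\subset\CC^2$ of length $s<r$. Let $U\subseteq M$ be the
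common kernel of $d\pi_1,\dots,d\pi_j$ at $F$. We have to show that $K+U=M$.
This follows once we know that
\begin{equation}\label{eqn:goal}
   U \text{ spans } \CC[x,y]/I .
\end{equation}
By Theorem~\ref{thm:model}(a), $U$ is spanned by the last $r$ monomials in
Table~\ref{tab:families}, except for $r=2,5$ in type $\aff E_6$. It always
contains $1$.

\textbf{Case $r\le4$:} For $r\le2$ the constant $1$ suffices. For $r\ge3$ we
have $1,x,y\in U$, and these span unless $s=3$ and $Z$ lies on a line. Then
$r=4$. The line is not vertical, because $F_y\in I$ has degree $2$ on every
vertical line. So $1,x,x^2$ span. In type $\aff E_6$, the polynomial $F_x$ has
degree $2$ on every horizontal line. So the line is not horizontal either, and
$1,x,xy$ span. This settles the case, and with it type $E_6$.

\textbf{Case $r\ge5$, types $E_7,E_8,\aff E_7,\aff E_8$:} The scheme $Z$ lies
on the curve $F_y=0$, that is,
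\[
   (3y+\kappa x^2)^2 \ = \ \kappa^2x^4-3b(x).
\]
The right-hand side has degree $4$ in the affine types and degree $3$ in the
finite types. For $E_8$ this holds because $a_1$ is a nonzero multiple of
$\|\p\|^2$ and $\p\ne0$. Let $\Gamma$ be the corresponding double cover of
$\mathbb P^1$. It is a reduced connected curve of arithmetic genus one with
trivial dualizing sheaf, and it is smooth at infinity.

We claim that $U=H^0(\Gamma,\cL)$ for a line bundle $\cL$ of degree $r$. In the
finite types there is one point $\infty$ at infinity, where $x$ and $y$ have
poles of orders $2$ and $3$. We take $\cL=\cO(r\infty)$. In the affine types
there are two points $\infty_1,\infty_2$. The function $x$ has simple poles at
both, while $y$ has a double pole at $\infty_1$ and is regular at $\infty_2$.
We take $\cL=\cO(r_1\infty_1+r_2\infty_2)$ as follows:
\[
\begin{array}{c|cc|ccc}
 G & \aff E_7 & \aff E_7 & \aff E_8 & \aff E_8 & \aff E_8\\
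 r & 5 & 6 & 5 & 6 & 7\\ \hline
 (r_1,r_2) & (3,2) & (4,2) & (3,2) & (3,3) & (4,3)
\end{array}
\]
In each case the $r$ monomials are independent sections of $\cL$, and
$h^0(\cL)=r$ by Riemann--Roch. This proves the claim.

Suppose that~\eqref{eqn:goal} fails. We argue as in the curve embedding theorem
of~\cite{CFHR}. We have $H^1(\cI_Z\otimes\cL)\ne0$, so Serre duality gives a
nonzero map $\cI_Z\otimes\cL\to\cO_\Gamma$. An injective map would have a
cokernel of finite length. This is impossible, since the Euler characteristics
of source and target are $r-s>0$ and $0$. The source is torsion-free, so
$\Gamma$ is reducible and the map vanishes generically on one component. A
polynomial of degree $3$ is not a square, so this finishes the finite types.

In the affine types, $\kappa^2x^4-3b$ is a square without a term $x^3$. Hence,
for some $y_0\in\CC$, the components are
\[
   \Gamma_1:\ y=-\tfrac23\kappa x^2-y_0 \qquad\text{and}\qquad
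   \Gamma_2:\ y=y_0 ,
\]
with $\infty_i\in\Gamma_i\cong\mathbb P^1$. They meet in a scheme of length
$2$. Let $\Gamma_i$ be the component on which the map is nonzero, and let $s_i$
be the length of $Z\cap\Gamma_i$. The map takes values in the ideal sheaf of
the other component. So it induces a nonzero map
$\cO_{\mathbb P^1}(r_i-s_i)\to\cO_{\mathbb P^1}(-2)$, and $s_i\ge r_i+2$.

On the other hand, the polynomial $f_i(x)=F|_{\Gamma_i}$ and its derivative
vanish on $Z\cap\Gamma_i$. So $s_i\le\deg f_i-1$, with equality only if $f_i$
is a power of a linear polynomial. Here $\deg f_1=6$, and $\deg f_2$ is $4$ for
$\aff E_7$ and $5$ for $\aff E_8$. Since also $s_i<r$, only two possibilities
remain, both in type $\aff E_8$.

The first is $r=6$, $i=1$, and $s_1=5$. Then $f_1$ is a sixth power, which
contradicts Lemma~\ref{lem:circle}(ii) with $g=-\frac23$.

The second is $r=5$, $i=2$, and $s_2=4$. Then $f_2=\xi^5$ with $\xi=x-x_0$ for
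some $x_0$. As $F_y$ vanishes on $\Gamma_2$, we have
\[
  F \ = \ (y-y_0)^2\bigl(y-y_0+\xi^2+2x_0\xi-\beta^2\bigr)+\xi^5,
  \qquad\text{where } \beta^2=-x_0^2-3y_0 .
\]
Let $t$ be a root of $\Theta(t)=2(\beta t-x_0)(1+t^2)^2-1$ and put
$g=-1-t^2\ne0$. Then $2x_0+g^{-2}=2\beta t$, and therefore
\[
   F(x,\,y_0+g\xi^2) \ = \ -g^2\xi^4\,(t\xi-\beta)^2 .
\]
By Lemma~\ref{lem:circle}(ii), $t$ is real. But $\Theta'(\sqrt{-1})=0$, so the
Gauss--Lucas theorem forces $\Theta$ to be constant. Thus $\beta=x_0=y_0=0$ and
$F=F_0$. This curve has a singularity of type $E_8$, so $I_F$ has codimension
at least $8$ and $\p\in\cH_0$ by Lemma~\ref{lem:ideal}. As $j=3$, such points
are excluded.

\textbf{Case $r=5$, type $\aff E_6$:} Here $2\pi_1=6a_1+a_1^2-a_2$, and so
\[
   U \ = \ \langle\,1,\ x,\ y,\ xy,\ x^2y+(6+2a_1)x^2\,\rangle .
\]
Suppose that a nonzero linear form $\mu$ on $\CC[x,y]$ vanishes on $I+U$. Since
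$I+M=\CC[x,y]$, we can scale $\mu$ such that $\mu(x^2)=-1$ and
$\mu(x^2y)=6+2a_1$. From $\mu(F_y)=\mu(F_x)=0$ we get $\mu(y^2)=-1$ and
$\mu(xy^2)=6$. The monomials $1,x,y,xy$ do not span $\CC[x,y]/I$. So $s=4$ by
the first case, and $I$ contains a nonzero linear combination $H$ of these
monomials. The equations $\mu(xH)=\mu(yH)=0$ show that, up to a factor,
\[
   H=xy+2\ell \qquad\text{with}\qquad \ell=(3+a_1)x+3y+\text{const}.
\]
The polynomial $C=F-\frac14H^2=y^3+by+c-xy\ell-\ell^2$ is a cubic with leading
form $(x+y)(x^2-4xy+y^2)$, and hence it is reduced. As $C,C_x,C_y\in I$, its
total Tjurina number is at least $4$. The only reduced plane cubics with this
property are unions of three concurrent lines. So $\{C=0\}$ contains a line of
slope $2+\sqrt3$. Setting $z=\ell$ lifts it to the surface~\eqref{eqn:cubic},
contrary to Lemma~\ref{lem:circle}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $E_n$ and $\aff E_n$]
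Theorem~\ref{thm:criterion} and Proposition~\ref{prop:T} give the claim,
provided that $\pi_1=\RE\chi$ in type $\aff E_6$. For $k\ge2$ this choice does
not affect $X_k(\q)$. It remains to treat $\aff E_6$ with $k=1$ and
$\pi_1=\RE(\zeta\chi)$.

The $27$ weights form $45$ triples with sum zero, and each weight lies in five
of them. A sum of three complex numbers of modulus $1$ with product $1$ lies in
the triangle with vertices $3\omega$, $\omega^3=1$. Hence the values of $\chi$
lie in the triangle with vertices $27\omega$. These vertices are the values at
the central elements of the compact group, which correspond to points of
$\cH_0$. So $\pi_1$ attains its extrema on the connected set $\cH_1$, and
$\pi_1(\cH_1)=\pi_1(V)$.
\end{proof}

\section{The groups \texorpdfstring{$\aff G_2$, $\aff F_4$, and $H_4$}{of small rank}}
\label{sec:rest}

The cases $k\ge n-1$ were settled in the introduction, and this covers
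$\aff G_2$. For the other two groups we may assume $k\le2$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\aff F_4$]
The inclusions of compact Lie groups $F_4\subset E_6\subset E_7$ embed $V$ into
the space $\R^7$ on which $\aff E_7$ acts. We index characters by their
dimensions. The first two basic invariants of $\aff E_7$ restrict to
\[
   \chi_{56}|_V=2\chi_{26}+4 \qquad\text{and}\qquad
   \chi_{133}|_V=\chi_{52}+3\chi_{26}+3,
\]
and $\chi_{26},\chi_{52}$ are the first two basic invariants of $\aff F_4$. So
for $k\le2$ the principal varieties of $\aff F_4$ are the intersections of
those of $\aff E_7$ with $V$.

By the second formula, the nonzero restrictions of the roots of $E_7$ are
exactly the roots of $F_4$, and $4+3\cdot2+3-7=6$ roots vanish on $V$. None of
these six belongs to $E_6$, since $\chi_{78}|_V=\chi_{52}+\chi_{26}$ contains
the weight zero only six times. So each has coefficient $\pm1$ at the simple
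root outside $E_6$, and none is a sum of two others. Hence they form a system
of type $3A_1$. It follows that $V$ is a flat of $\aff E_7$, and that the flats
of $\aff E_7$ inside $V$ are the flats of $\aff F_4$. Every $\q\in V$ lies in a
closed face $\tau\subset V$ of a chamber of $\aff E_7$. We conclude by applying
Theorem~\ref{thm:criterion} for $\aff E_7$ to $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $H_4$]
For $k=1$, every sphere around the origin meets $\cH_1$. Let $k=2$. The
intersection of $\cH_2$ with such a sphere is connected. So it suffices to show
that the extrema of $\pi_2$ on the sphere lie in $\cH_2$. In view
of~\eqref{eqn:rank}, this follows if $d\pi_1$ and $d\pi_2$ are independent at
every point $\p$ that lies on exactly one mirror $L$.

The group $H_4$ embeds into the reflection group $E_8$ such that
$\R^8=V\oplus V'$ is an invariant orthogonal decomposition. The $240$ roots
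project bijectively onto two concentric copies of the root system of $H_4$;
see~\cite{MP}. Thus $\p$ lies on exactly two mirrors of $E_8$, and their
intersection is a $6$-dimensional flat containing $L$. By $(T_5)$ for $E_8$,
the basic invariants of degrees $2,8,12,14,18$ have rank $5$ at $\p$ on this
flat. Since $L$ has codimension $3$ in it, they have rank at least $2$ on $L$.
Their restrictions to $V$ are $H_4$-invariants of degree less than $d_3=20$,
and hence polynomials in $\pi_1$ and $\pi_2$. So $d\pi_1$ and $d\pi_2$ are
independent at $\p$.
\end{proof}

Together with Theorem~\ref{thm:FRS}, this completes the proof of
Theorem~\ref{thm:main}.

\section{Class functions on compact Lie groups}\label{sec:lie}

The last section of~\cite{FRS} concerns the adjoint action on a Lie algebra.
The affine case of Theorem~\ref{thm:main} applies to the group itself. Let
$\mathsf K$ be a simply connected compact simple Lie group of rank $n$ with
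root system $\Phi$. The exponential map identifies the orbits of the affine
Weyl group on $V$ with the conjugacy classes of $\mathsf K$, and
$\pi_1,\dots,\pi_n$ become class functions. The roots of the centralizer of
$\exp\p$ are the $\alpha\in\Phi$ with $\alpha(\p)\in\Z$. So the center of this
centralizer has dimension $m(\p)$, and Theorem~\ref{thm:main} reads as follows.

\begin{thm}\label{thm:lie}
For every $u\in\mathsf K$ there is some $v\in\mathsf K$ with
$\pi_i(v)=\pi_i(u)$ for $i=1,\dots,k$ whose centralizer has a center of
dimension at most $k$. The only exceptions occur for
$\mathsf K=\mathrm{Spin}(2n)$ and even $k$ with $4\le k\le n/4$, when
$\pi_1,\dots,\pi_k$ are $\Lambda^1,\dots,\Lambda^k$. There the optimal bound is
$k+1$.
\end{thm}

\begin{example}
For $E_8$, with roots of squared length $2$, the squared degrees are
$2,4,6,8,12,14,20,30$. By Corollary~\ref{cor:values}, every real polynomial in
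the characters of dimensions $248$ and $3875$ takes all its values on the
$2$-dimensional faces of the $8$-dimensional simplex $\sigma$. Every real
linear combination of characters whose highest weights have squared length at
most $10$ takes all its values on the $4$-dimensional faces.

The smallest exception is $\mathrm{Spin}(32)$ with $k=4$. For an element whose
rotation angles have cosines as in~\eqref{eqn:zstar}, the first four characters
already determine all eigenvalues in the standard representation, and the
center of the centralizer has dimension $5$.
\end{example}

By Theorem~\ref{thm:any}, for $\mathrm{SU}(n+1)$, $\mathrm{Sp}(n)$, and
$\mathrm{Spin}(2n+1)$ one may prescribe any $k$ of the basic invariants in
Theorem~\ref{thm:lie}. We do not know whether this is also true for the compact
groups of types $F_4$, $E_6$, $E_7$, and $E_8$.

\end{document}
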